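\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the classification of bicovariant differential calculi over free orthogonal Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

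\begin{abstract}
We give an elementary proof of Thibault de Chanvalon's classification of the finite dimensional bicovariant differential calculi over free orthogonal Hopf algebras. For $q$ not a root of unity, a single highest weight computation shows that such a calculus over $\cO_q(SL_2)$ is determined by one polynomial in the quantum trace, and that this polynomial has simple roots, all of the form $\pm(q^{n+1}+q^{-n-1})$. The result passes to free orthogonal Hopf algebras by the Yoneda lemma. Neither the classification nor the complete reducibility of Yetter-Drinfeld modules is used.
\end{abstract}

\section*{Introduction}

Woronowicz~\cite{Wor} showed that the bicovariant differential calculi over a Hopf algebra correspond to the right ideals which lie in the kernel of the counit and are stable under the adjoint coaction. We are concerned with these calculi for the \emph{free orthogonal Hopf algebra} $\cB(E)$ of a matrix $E\in GL_m(\CC)$, $m\geqslant2$, introduced in~\cite{DVL}. It is generated by the entries of an $m\times m$ matrix $u$, with
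\[
E^{-1}u^tEu=I_m=uE^{-1}u^tE,\qquad
\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj},\qquad
\varepsilon(u)=I_m,\qquad S(u)=E^{-1}u^tE .
\]
Let $q$ satisfy $q^2+\tr(E^{-1}E^t)q+1=0$, and suppose that it is not a root of unity. Thibault de Chanvalon~\cite{TdC} proved that the simple finite dimensional calculi over $\cB(E)$ are indexed by the pairs $(n,\epsilon)\in\NN\times\{-1,1\}$ other than $(0,1)$. The same paper shows that every finite dimensional calculus is inner, and is a direct sum of distinct simple ones. Our purpose is to give a simpler proof of this result (Theorem~\ref{th_main}).

The proof in~\cite{TdC} reduces the problem to $\cO_q(SL_2)$ by computations in a cogroupoid. It then appeals to two theorems of Takeuchi~\cite{Tak}: the list of all simple finite dimensional Yetter-Drinfeld modules over $\cO_q(SL_2)$, and the complete reducibility of the finite dimensional ones. Earlier classifications for quantized coordinate algebras~\cite{BS,HS,Maj} also cover groups of higher rank, and go through the quantized enveloping algebra. For instance~\cite{HS}, where $q$ is transcendental, rests on Joseph's description of the Hopf dual of the coordinate algebra and on the Joseph--Letzter description of the locally finite part of $U_q(\mathfrak g)$.

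We use none of these results, and work directly with Woronowicz's ideals. Let $a,b,c,d$ be the generators of $\cO_q(SL_2)$ and let $t=q^{-1}a+qd$ be the quantum trace. The highest weight vectors of the adjoint coaction are the elements $p(t)c^k$, with $p$ a polynomial. By applying the lowering operator once, we find that every invariant right ideal $R$ satisfies
\[
p(t)\,c^{k+1}\in R\quad\Longrightarrow\quad
\bigl(t^2-(q^{k+1}+q^{-k-1})^2\bigr)\,p(t)\,c^k\in R .
\]
If $R$ has finite codimension, it contains a power of $c$, and we descend from there. The list of simple calculi, the decomposition into direct sums and innerness all come out of this one implication. Besides textbook facts on $\cO_q(SL_2)$ and its comodules, the only input is the equivalence of categories of~\cite{Bic03,Bic14}, which is already needed to state the theorem.

Several of the ideas have precedents. Highest weight vectors for the adjoint action were used to describe the two-sided ideals of $U(\mathfrak{sl}_2)$ by Catoiu~\cite{Cat}, and those of $U_q(\mathfrak{sl}_2)$ by Li and Zhang~\cite{LZ}; we follow the same plan for right ideals of $\cO_q(SL_2)$. Lemma~\ref{lem_hw} is a rank one form of Kostant's separation of variables, whose quantum versions are known (see~\cite{JL,DFL,AY}); we reprove it by counting dimensions. The quantum trace was used to construct calculi in~\cite{BM}. Lemma~\ref{lem_yoneda} and its proof are a special case of Bichon's transport of free Yetter-Drinfeld modules~\cite[Theorem 4.1]{Bic13}.

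Section~1 recalls how calculi are described by quotients of the augmentation ideal. Section~2 deduces their invariance under monoidal equivalence, which is the other main result of~\cite{TdC}. Section~3 contains the classification.

\subsection*{Notations and Conventions}

The ground field is $\CC$, and $0\in\NN$. Modules and comodules are right ones, and we use Sweedler's notation. The space of coinvariant elements of a comodule $V$ is written $V^{\co}$. For a Hopf algebra $H$, we put $H^+=\ker\varepsilon$.

\section{Bicovariant differential calculi}

The material of this section is standard; see~\cite[Chapter 14]{KS}.

\begin{definition}
A \emph{Yetter-Drinfeld module} over a Hopf algebra $H$ is a module and comodule $V$ such that
\[
\sum (v.x)_{(0)}\otimes(v.x)_{(1)}=\sum v_{(0)}.x_{(2)}\otimes S(x_{(1)})v_{(1)}x_{(3)}
\qquad(v\in V,\ x\in H).
\]
These objects and the linear and colinear maps form an abelian monoidal category $\YD(H)$. From now on, the words \emph{morphism}, \emph{submodule} and \emph{simple}, applied to Yetter-Drinfeld modules, refer to this category.
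\end{definition}

\begin{example}
The unit object $\CC_\varepsilon$ is the trivial comodule $\CC$, on which $H$ acts through $\varepsilon$. The algebra $H$ is a Yetter-Drinfeld module for right multiplication and the adjoint coaction $x\mapsto\sum x_{(2)}\otimes S(x_{(1)})x_{(3)}$, and we always give it this structure. The counit $H\to\CC_\varepsilon$ is a morphism, so $H^+$ is a submodule.
\end{example}

\begin{lemma}\label{lem_free}
The morphisms from $H$ to a Yetter-Drinfeld module $V$ are exactly the maps $\pi_\theta:x\mapsto\theta.x$, with $\theta\in V^{\co}$.
\end{lemma}

\begin{proof}
An $H$-linear map has the form $x\mapsto\theta.x$. If it is colinear, then $\theta$ is coinvariant, because $1$ is. The converse is the Yetter-Drinfeld condition for $v=\theta$.
\end{proof}

\begin{definition}
A \emph{reduced differential calculus} over $H$ is a Yetter-Drinfeld module $V$ with a surjective morphism $\omega:H^+\to V$. A morphism $(V,\omega)\to(V',\omega')$ is a morphism $g:V\to V'$ with $g\circ\omega=\omega'$. The calculus is \emph{finite dimensional}, or \emph{simple}, when $V$ is. It is \emph{inner} if $\omega=\pi_\theta|_{H^+}$ for some $\theta\in V^{\co}$. It is the \emph{direct sum} of finitely many calculi $(V_i,\omega_i)$ if $V=\bigoplus_iV_i$ and $\omega=(\omega_i)_i$.
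\end{definition}

\begin{remark}
In~\cite{TdC}, $\omega$ is a colinear surjection defined on all of $H$, with $\omega(xy)=\omega(x).y+\varepsilon(x)\omega(y)$. Such a map kills $1$ and is $H$-linear on $H^+$. Conversely, a morphism defined on $H^+$ and extended by $\omega(1)=0$ satisfies this rule, since
\[
xy-\varepsilon(xy)=(x-\varepsilon(x))y+\varepsilon(x)(y-\varepsilon(y)).
\]
So the two definitions agree, and $\pi_\theta|_{H^+}$ extends to $x\mapsto\theta.x-\varepsilon(x)\theta$.

Woronowicz's correspondence~\cite{Wor} identifies the category of reduced calculi with that of bicovariant first order differential calculi. The pair $(V,\omega)$ gives the Hopf bimodule $H\otimes V$ with differential $x\mapsto\sum x_{(1)}\otimes\omega(x_{(2)})$, whose dimension is by definition $\dim V$. In the inner case, this differential is the commutator with $1\otimes\theta$. We therefore work only with reduced calculi.
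\end{remark}

\section{Monoidal equivalence}

In this section we transport calculi along a monoidal equivalence. We start from the following known result.

\begin{theorem}[{\cite{Sch}, \cite[Proposition 1.16 and Section 6]{Bic14}}]\label{th_known}
Let $H$ and $L$ be Hopf algebras whose comodule categories are linearly monoidally equivalent. There is an $H$-$L$-bi-Galois object $Z$ such that the cotensor product
\[
\cF(V)=V\,\square_H\,Z\subset V\otimes Z,\qquad \cF(g)=g\otimes\mathrm{id},
\]
defines a linear monoidal equivalence $\YD(H)\to\YD(L)$. Moreover, $\cF(V)$ is finite dimensional if and only if $V$ is.
\end{theorem}

Here $L$ coacts on the factor $Z$. Its action is that of~\cite[Proposition 6.2]{Bic14}, and we shall not need the formula. The $L$-coinvariants of the Galois object $Z$ are the scalars, and $v\otimes1$ lies in the cotensor product exactly when $v$ is coinvariant. Hence
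\begin{equation}\label{eq_co}
\cF(V)^{\co}=V^{\co}\otimes1 .
\end{equation}

\begin{lemma}\label{lem_yoneda}
The morphism $\iota=\pi_{1\otimes1}:L\to\cF(H)$ is an isomorphism which maps $L^+$ onto $\cF(H^+)$. For all $V\in\YD(H)$ and $\theta\in V^{\co}$, we have $\cF(\pi_\theta)\circ\iota=\pi_{\theta\otimes1}$.
\end{lemma}

\begin{proof}
Both sides of the last identity are morphisms sending $1$ to $\theta\otimes1$, so they are equal. By Lemma~\ref{lem_free} and full faithfulness, $\theta\mapsto\cF(\pi_\theta)$ is a bijection from $V^{\co}$ to $\Hom(\cF(H),\cF(V))$. By Lemma~\ref{lem_free} and~\eqref{eq_co}, $\theta\mapsto\pi_{\theta\otimes1}$ is a bijection from $V^{\co}$ to $\Hom(L,\cF(V))$. Thus composition with $\iota$ is a bijection between these two spaces. Since $\cF$ is essentially surjective, $\iota$ is an isomorphism by the Yoneda lemma.

For $V=\CC_\varepsilon$ and $\theta=1$, the identity reads $\cF(\varepsilon)\circ\iota=\varepsilon$. As $\cF$ preserves kernels, we get $\iota(L^+)=\cF(H^+)$.
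\end{proof}

We recover the invariance theorem of~\cite{TdC}, whose special case of cocycle twists is due to Majid and Oeckl~\cite{MO}.

\begin{theorem}\label{th_eq}
The functor $(V,\omega)\mapsto(\cF(V),\cF(\omega)\circ\iota|_{L^+})$ is an equivalence between the categories of reduced differential calculi over $H$ and over $L$. It restricts to an equivalence between the finite dimensional calculi, and sends $(V,\pi_\theta|_{H^+})$ to $(\cF(V),\pi_{\theta\otimes1}|_{L^+})$.
\end{theorem}

\begin{proof}
The equivalence $\cF$ induces an equivalence between the epimorphisms with source $H^+$ and those with source $\cF(H^+)$. Now apply Lemma~\ref{lem_yoneda} and the last assertion of Theorem~\ref{th_known}.
\end{proof}

\section{Classification of the calculi over free orthogonal Hopf algebras}

We first determine the submodules of finite codimension of $\cO_q(SL_2)$, then identify their quotients, and finally apply Theorem~\ref{th_eq}. Throughout, $q\in\CC^*$ is not a root of unity. We put
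\[
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\lambda_n=q^{n+1}+q^{-n-1},\qquad
\Lambda=\NN\times\{-1,1\}.
\]
Then $[n]\neq0$ for $n\geqslant1$. The numbers $\epsilon\lambda_n$, for $(n,\epsilon)\in\Lambda$, are pairwise distinct, because $z+z^{-1}=w+w^{-1}$ forces $z=w^{\pm1}$.

\begin{definition}
The Hopf algebra $A=\cO_q(SL_2)$ is $\cB(E_q)$, where $E_q=\left(\begin{smallmatrix}0&1\\-q^{-1}&0\end{smallmatrix}\right)$. Writing $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we have $S(u)=\left(\begin{smallmatrix}d&-qb\\-q^{-1}c&a\end{smallmatrix}\right)$, and the relations are
\begin{gather*}
ba=qab,\qquad ca=qac,\qquad db=qbd,\qquad dc=qcd,\qquad bc=cb,\\
ad=1+q^{-1}cb,\qquad da=1+qcb .
\end{gather*}
\end{definition}

We use the following textbook facts; see~\cite[Chapter 4]{KS} and~\cite[Chapters IV and VII]{Kas}.
\begin{itemize}
\item The monomials $a^ib^jc^k$ and $b^jc^kd^l$ (with $l\geqslant1$) form a basis of $A$. Those of degree at most $n$ form a basis of the subcoalgebra $A_n$ spanned by the products of at most $n$ generators. Hence $\dim A_n=\sum_{m=0}^n(m+1)^2$.

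\item The Hopf dual of $A$ contains a character $K$ and elements $e,f$ such that
\begin{gather*}
K(u)=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},\qquad
e(u)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f(u)=\begin{pmatrix}0&0\\1&0\end{pmatrix},\\
\Delta(e)=\varepsilon\otimes e+e\otimes K,\qquad
\Delta(f)=K^{-1}\otimes f+f\otimes\varepsilon .
\end{gather*}
They act on each comodule by $\phi\act v=\sum\phi(v_{(1)})v_{(0)}$. A linear map between comodules is colinear if and only if it commutes with $K,e,f$.

\item Every comodule is a direct sum of copies of the simple comodules $V_n$, $n\in\NN$. Here $V_n$ has basis $v_i=a^ib^{n-i}$ $(0\leqslant i\leqslant n)$ and coaction $\Delta$, so that
\[
K\act v_i=q^{2i-n}v_i,\qquad e\act v_i=[n-i]v_{i+1},\qquad f\act v_i=[i]v_{i-1}.
\]
The space $(V_n\otimes V_n)^{\co}$ is one-dimensional.
\end{itemize}
For a comodule $V$, let $V^{[n]}=\{v\in V\,;\ e\act v=0,\ K\act v=q^nv\}$ be the space of \emph{highest weight vectors} of weight $n$. By the last fact, $V$ is generated as a comodule by these spaces, the functor $V\mapsto V^{[n]}$ is exact, $\dim V^{[n]}$ is the multiplicity of $V_n$ in $V$, and $V^{[0]}=V^{\co}$.

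In a Yetter-Drinfeld module, evaluating $\phi$ on the compatibility condition gives
\[
\phi\act(v.u)=\sum(\phi_{(2)}\act v).\bigl(\phi_{(1)}(S(u))\,u\,\phi_{(3)}(u)\bigr),
\]
to be read entry by entry. For $\phi=K,e,f$, this is
\begin{align}
K\act(v.u)&=(K\act v).\begin{pmatrix}a&q^{-2}b\\q^2c&d\end{pmatrix},\label{eq_K}\\
e\act(v.u)&=(e\act v).\begin{pmatrix}qa&q^{-1}b\\qc&q^{-1}d\end{pmatrix}
+v.\begin{pmatrix}0&a\\0&c\end{pmatrix}
-(K\act v).\begin{pmatrix}q^2c&d\\0&0\end{pmatrix},\label{eq_e}\\
f\act(v.u)&=(f\act v).\begin{pmatrix}qa&qb\\q^{-1}c&q^{-1}d\end{pmatrix}
+(K^{-1}\act v).\begin{pmatrix}qb&0\\q^{-1}d&0\end{pmatrix}
-q^{-1}v.\begin{pmatrix}0&0\\a&b\end{pmatrix}.\label{eq_f}
\end{align}
We apply these formulas to the Yetter-Drinfeld module $A$, and put $t=q^{-1}a+qd$.

\begin{lemma}\label{lem_hw}
For $k\in\NN$, the elements $t^jc^k$ $(j\in\NN)$ form a basis of $A^{[2k]}$, and $A^{[2k+1]}=0$.
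\end{lemma}

\begin{proof}
Formulas~\eqref{eq_K} and~\eqref{eq_e} with $v=1$ give $K\act t=t$ and $e\act t=-qc+qc=0$. So $t$ is coinvariant, and by Lemma~\ref{lem_free} so are its powers. The same formulas show that $A^{[n]}c\subset A^{[n+2]}$. Hence $t^jc^k\in A^{[2k]}$.

Grade $A$ by giving $a,b,c,d$ the degrees $1,0,0,-1$. The top component of $t^jc^k$ is $q^{-j}a^jc^k\neq0$, of degree $j$. So for fixed $k$ these elements are linearly independent.

It follows that $V_{2k}$ occurs at least $n-k+1$ times in the subcomodule $A_n$, for $k\leqslant n$. Since
\[
\sum_{k=0}^n(n-k+1)(2k+1)=\sum_{m=0}^n(m+1)^2=\dim A_n ,
\]
these copies fill $A_n$. We conclude because $A=\bigcup_nA_n$.
\end{proof}

A submodule $R$ of $A$ is therefore determined by the spaces of polynomials
\[
I_k(R)=\{p\in\CC[T]\,;\ p(t)c^k\in R\},\qquad k\in\NN,
\]
and the multiplicity of $V_{2k}$ in $A/R$ is the codimension of $I_k(R)$. The next lemma is the main step.

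\begin{lemma}\label{lem_key}
For every submodule $R$ of $A$, the spaces $I_k=I_k(R)$ are ideals of $\CC[T]$, and
\[
(T^2-\lambda_k^2)\,I_{k+1}\subset I_k\subset I_{k+1}.
\]
\end{lemma}

\begin{proof}
We have $tc^k=c^kt_k$, where $t_k=q^{-k-1}a+q^{k+1}d$. Since $R$ is stable under right multiplication by $t_k$ and by $c$, the space $I_k$ is an ideal contained in $I_{k+1}$.

We claim that
\begin{equation}\label{eq_lower}
f\act c^{k+1}=q^{-k-1}[k+1]\,c^k(d-a).
\end{equation}
The lower left entry of~\eqref{eq_f} gives $f\act c^{k+1}=q^{-1}\bigl((f\act c^k)c+q^{-2k}c^kd-c^ka\bigr)$. For $k=0$ this is the claim. For $k\geqslant1$, by induction and $(d-a)c=c(qd-q^{-1}a)$, it equals
\[
q^{-k-1}c^k\bigl((q[k]+q^{-k})d-(q^{-1}[k]+q^k)a\bigr),
\]
and both inner coefficients are $[k+1]$. This proves~\eqref{eq_lower}.

Now let $p\in I_{k+1}$, and let $v$ be the class of $p(t)c^k$ in $A/R$, so that $v.c=0$. Left multiplication by $p(t)$ commutes with $f$, by Lemma~\ref{lem_free}. Applying $f$ to $p(t)c^{k+1}\in R$ and using~\eqref{eq_lower}, we get $v.a=v.d$. From $v.c=0$ and the relations of $A$ we also get $v.ad=v.da=v$. Therefore
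\[
v.a^2=v.da=v,\qquad v.d^2=v.ad=v,
\]
and so $v.t_k^2=\lambda_k^2v$. As $c^kt_k^2=t^2c^k$, this says that $(T^2-\lambda_k^2)p\in I_k$.
\end{proof}

For a finite subset $J$ of $\Lambda$, put $P_J=\prod_{(n,\epsilon)\in J}(T-\epsilon\lambda_n)$.

\begin{proposition}\label{prop_ideal}
Let $R$ be a submodule of finite codimension of $A$. Then $I_0(R)=(P_J)$ for a unique finite subset $J$ of $\Lambda$. This subset determines $R$, and $\dim A/R=\sum_{(n,\epsilon)\in J}(n+1)^2$.
\end{proposition}

\begin{proof}
Since $A/R$ is finite dimensional, each $I_k(R)$ has a monic generator $p_k$, and $p_k=1$ for large $k$. By Lemma~\ref{lem_key}, $p_k/p_{k+1}$ is a polynomial dividing $(T-\lambda_k)(T+\lambda_k)$. Let $J$ be the finite set of pairs $(k,\epsilon)$ such that $\epsilon\lambda_k$ is a root of $p_k/p_{k+1}$. Then
\[
p_k=\prod_{(n,\epsilon)\in J,\ n\geqslant k}(T-\epsilon\lambda_n).
\]
In particular $p_0=P_J$. As the numbers $\epsilon\lambda_n$ are distinct, $p_0$ determines $J$, hence all the $p_k$, hence $R$. Finally,
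\[
\dim A/R=\sum_k(2k+1)\deg p_k=\sum_{(n,\epsilon)\in J}\ \sum_{k=0}^n(2k+1)=\sum_{(n,\epsilon)\in J}(n+1)^2.\qedhere
\]
\end{proof}

It remains to match these quotients with the modules which appear in the statement of the classification.

\begin{definition}
For $(n,\epsilon)\in\Lambda$, the Yetter-Drinfeld module $V_n^\epsilon$ is, as in~\cite{TdC}, the comodule $V_n\otimes V_n$ with the following action on the vectors $v_{i,j}=v_i\otimes v_j$:
\begin{align*}
v_{i,j}.a&=\epsilon q^{i-j}v_{i,j},\\
v_{i,j}.b&=-\epsilon q^{i+j-n+1}(1-q^{-2})[j]\,v_{i,j-1},\\
v_{i,j}.c&=\epsilon q^{n-i-j}(1-q^{-2})[n-i]\,v_{i+1,j},\\
v_{i,j}.d&=\epsilon q^{j-i}\bigl(v_{i,j}-q(1-q^{-2})^2[j][n-i]\,v_{i+1,j-1}\bigr).
\end{align*}
We fix a non-zero $\theta_n\in(V_n\otimes V_n)^{\co}$, and identify $V_0^1$ with $\CC_\varepsilon$ so that $\theta_0=1$. For a finite subset $J$ of $\Lambda$, we set
\[
V_J=\bigoplus_{(n,\epsilon)\in J}V_n^\epsilon,\qquad
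\theta_J=(\theta_n)_{(n,\epsilon)\in J},\qquad
\pi_J=\pi_{\theta_J}:A\to V_J,\qquad R_J=\ker\pi_J .
\]
\end{definition}

\begin{remark}
This is the usual construction by $L$-functionals (\cite{Jur}, \cite[Section 14.5]{KS}), and its existence does not depend on~\cite{Tak}. To check it directly, choose a square root of $q$ and define $\kappa(v_i)=q^{i-n/2}v_i$. Then $V_n^\epsilon$ is the tensor product of two copies of $V_n$, on which $u$ acts by the matrices of operators
\[
\begin{pmatrix}\kappa&0\\(1-q^{-2})e\kappa^{-1}&\kappa^{-1}\end{pmatrix}
\qquad\text{and}\qquad
\epsilon\begin{pmatrix}\kappa^{-1}&-(q-q^{-1})f\kappa\\0&\kappa\end{pmatrix}.
\]
For each copy, the relations of $A$ and formulas~\eqref{eq_K}--\eqref{eq_f} follow by substitution from
\[
\kappa^2=K,\qquad \kappa e=qe\kappa,\qquad \kappa f=q^{-1}f\kappa,\qquad (q-q^{-1})(ef-fe)=K-K^{-1}.
\]
Those formulas express the Yetter-Drinfeld condition for $x=a,b,c,d$, and the set of $x$ satisfying this condition is a subalgebra.
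\end{remark}

\begin{proposition}\label{prop_quot}
The maps $\pi_J$ are surjective, and $J\mapsto R_J$ is a bijection from the finite subsets of $\Lambda$ to the submodules of finite codimension of $A$. Each $V_n^\epsilon$ is simple.
\end{proposition}

\begin{proof}
We first compute $\theta_n.t$ in $V_n^\epsilon$. It is coinvariant by Lemma~\ref{lem_free}, so it is a multiple of $\theta_n$. Since $K$ fixes $\theta_n$, we can write $\theta_n=\sum_i\gamma_iv_{i,n-i}$. We have $\gamma_0\neq0$: if the least $i$ with $\gamma_i\neq0$ were positive, then $v_{i-1,n-i}$ would have the non-zero coefficient $[i]\gamma_i$ in $f\act\theta_n=0$. By the formulas for $a$ and $d$, the coefficient of $v_{0,n}$ in $\theta_n.t$ is $\epsilon(q^{-n-1}+q^{n+1})\gamma_0$. Hence
\[
\theta_n.t=\epsilon\lambda_n\theta_n .
\]

It follows that $I_0(R_J)=(P_J)$. Proposition~\ref{prop_ideal} then gives the bijection. It also gives $\dim A/R_J=\dim V_J$, so $\pi_J$ is onto.

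Finally, let $J=\{(n,\epsilon)\}$. A submodule containing $R_J$ is some $R_{J'}$ with $P_{J'}$ dividing $P_J$, so it is $R_J$ or $R_\emptyset=A$. Thus $V_n^\epsilon\cong A/R_J$ is simple.
\end{proof}

Put $\Lambda^*=\Lambda\setminus\{(0,1)\}$.

\begin{theorem}\label{th_SL}
For each finite subset $J$ of $\Lambda^*$, the pair $(V_J,\pi_J|_{A^+})$ is a reduced differential calculus over $\cO_q(SL_2)$. Every finite dimensional reduced differential calculus over $\cO_q(SL_2)$ is isomorphic to exactly one of these.
\end{theorem}

\begin{proof}
The map $\pi_{J\cup\{(0,1)\}}=(\pi_J,\varepsilon):A\to V_J\oplus\CC_\varepsilon$ is surjective. So $\pi_J|_{A^+}$ is onto $V_J$, with kernel $R_{J\cup\{(0,1)\}}$. These kernels are distinct, so the calculi are pairwise non-isomorphic.

Let $(V,\omega)$ be a finite dimensional calculus. By Proposition~\ref{prop_quot}, $\ker\omega=R_{J'}$ for some finite $J'\subset\Lambda$. Put $J=J'\cap\Lambda^*$. Since $\ker\omega\subset A^+$, we have
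\[
\ker\omega=R_{J'}\cap A^+=R_J\cap A^+ .
\]
The surjections $\omega$ and $\pi_J|_{A^+}$ have the same kernel, so they define isomorphic calculi.
\end{proof}

Now let $E\in GL_m(\CC)$, $m\geqslant2$, be such that the solutions of $q^2+\tr(E^{-1}E^t)q+1=0$ are not roots of unity, and let $q$ be one of them. Let $\cB(E_q,E)$ be the algebra generated by the entries of a $2\times m$ matrix $z$, with relations $E^{-1}z^tE_qz=I_m$ and $zE^{-1}z^tE_q=I_2$. By~\cite{Bic03} and~\cite[Corollary 3.5]{Bic14}, Theorem~\ref{th_known} applies with $H=A$, $L=\cB(E)$ and $Z=\cB(E_q,E)$.

\begin{definition}
For $(n,\epsilon)\in\Lambda^*$, let $W_n^\epsilon=V_n^\epsilon\,\square_A\,\cB(E_q,E)$, and let $\eta_n^\epsilon:\cB(E)^+\to W_n^\epsilon$ be the restriction of $\pi_{\theta_n\otimes1}$. Its extension to $\cB(E)$ is $x\mapsto(\theta_n\otimes1).x-\varepsilon(x)(\theta_n\otimes1)$.
\end{definition}

\begin{theorem}\label{th_main}
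Up to isomorphism, the finite dimensional reduced differential calculi over $\cB(E)$ are exactly the direct sums
\[
\bigoplus_{(n,\epsilon)\in J}(W_n^\epsilon,\eta_n^\epsilon),
\]
where $J$ is a finite subset of $(\NN\times\{-1,1\})\setminus\{(0,1)\}$, and distinct subsets give non-isomorphic calculi. The simple ones are the $(W_n^\epsilon,\eta_n^\epsilon)$. All finite dimensional bicovariant differential calculi over $\cB(E)$ are inner.
\end{theorem}

\begin{proof}
The equivalence of Theorem~\ref{th_eq} sends $(V_J,\pi_J|_{A^+})$ to the inner calculus on $\cF(V_J)=\bigoplus_{(n,\epsilon)\in J}W_n^\epsilon$ defined by $\theta_J\otimes1$, which is the direct sum above. The classification and innerness thus follow from Theorem~\ref{th_SL}. Each $W_n^\epsilon=\cF(V_n^\epsilon)$ is simple by Proposition~\ref{prop_quot}, so the sum is simple exactly when $J$ has one element.
\end{proof}

\end{document}
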